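# A wave-packet proof of the equivariant scaling asymptotics for smoothed Toeplitz spectral projectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Paoletti's equivariant scaling expansion for the smoothed spectral projectors of a first-order Toeplitz operator, and of the accompanying decay theorem. The Szegő kernel is a superposition of Gaussian wave packets. We propagate each packet by solving ordinary differential equations, and sum by Fourier inversion. No Fourier integral parametrix for the wave group, composition of Fourier integral operators, or stationary phase theorem is used. The proof also corrects the leading exponent of the original statement when the two points have different fibre coordinates.

## 1. Setting and results

Let $(M,J,\omega)$ be a compact Hodge manifold of complex dimension $d$. Let $X\to M$ be the unit circle bundle in the dual of a positive line bundle, with connection form $\alpha$, $d\alpha=2\omega$, and volume form $\alpha\wedge\omega^d/(2\pi\,d!)$. Let $\Pi$ be the Szegő projector.

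Let $T$ be a self-adjoint first-order Toeplitz operator. Its symbol $\sigma_T$ is a function on the symplectic cone $\Sigma=\{(x,r\alpha_x):r>0\}$, and we assume
$$f(x):=\sigma_T(x,\alpha_x)>0.$$
Neither $T$ nor $f$ need be invariant under the circle action.

A compact connected Lie group $G$ of dimension $e$ acts holomorphically on $M$ with moment map $\Phi$. The action lifts to the Hermitian holomorphic line bundle, with $\alpha(\xi_X)=-\Phi_\xi$ for $\xi\in\mathfrak g$, and commutes with $T$. Let $X'\subset X$ be the zero set of $\Phi$. Fix an irreducible character $\chi_\varpi$ of degree $d_\varpi$, and let $P_\varpi$ be the isotypic projector on $L^2(X)$. For $\chi\in\mathcal S(\mathbb R)$ put
$$S_\lambda=\hat\chi(\lambda-T)\Pi=\int\chi(t)e^{-i\lambda t}e^{itT}\Pi\,dt,\qquad S^\varpi_\lambda=P_\varpi S_\lambda .$$
With $dg$ the Haar probability measure,
$$S_\lambda^\varpi(x,y)=d_\varpi\int_G\overline{\chi_\varpi(g)}\,S_\lambda(x,gy)\,dg. \tag{1}$$

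Let $R$ be the Reeb field of the $G$-invariant contact form $\beta=\alpha/f$, and let $\gamma_t$ be its flow. The equations $\beta(R)=1$ and $\iota_Rd\beta=0$ give $R=f\partial_\theta+Z$, where $Z$ is horizontal and
$$df(w)=2\omega(w,Z)\qquad(w\in\ker\alpha). \tag{2}$$

Suppose that $0$ is a regular value of $\Phi$. Fix $x_0\in X'$ over $m\in M$ and put $f_0=f(x_0)$. The stabilizer $G_{x_0}$ is finite. The space $V=T_m(Gm)$ is isotropic, and there is an orthogonal splitting
$$T_mM=H\oplus V\oplus JV,\qquad w=w_{\rm h}+w_{\rm v}+w_{\rm t}.$$
Each $g\in G_{x_0}$ acts on $T_mM$ by a unitary map $A_g$ preserving this splitting.

Write $x_0+\upsilon$, with $\upsilon=(\theta,w)\in\mathbb R\times T_mM$, for Heisenberg coordinates at $x_0$ [SZ]. In these coordinates
$$\alpha=d\theta+\omega(w,dw)+O(|w|^2). \tag{3}$$
Put $\psi_2(a,b)=-i\omega(a,b)-\frac12|a-b|^2$. The constant and the exponent that appear in [P1] are
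$$\mathcal A=\frac{2^{e/2}d_\varpi}{\operatorname{vol}(Gx_0)}\,f_0^{-(d+1-e/2)},$$
$$\mathcal Q_g(w_1,w_2)=\frac1{f_0}\Big[\psi_2(w_{1\rm h},A_gw_{2\rm h})+i\omega(w_{1\rm v},w_{1\rm t})-i\omega(w_{2\rm v},w_{2\rm t})-|w_{1\rm t}|^2-|w_{2\rm t}|^2\Big].$$
With $Z$ and $df$ evaluated at $x_0$, define
$$\tilde w_j=w_j-\frac{\theta_j}{f_0}Z,\qquad \Theta=\frac{\theta_1\,df(\upsilon_1)-\theta_2\,df(\upsilon_2)}{2f_0^2},\qquad E_g=\mathcal Q_g(\tilde w_1,\tilde w_2)-i\Theta .$$

Throughout, $h=\lambda^{-1/2}$, $D=-i\partial$ and $\langle a\rangle=(1+|a|^2)^{1/2}$. We write $\mathcal P_k$ for the polynomials of degree at most $3k$ and parity $(-1)^k$.

**Theorem 1 (scaling asymptotics).** *Let $0$ be a regular value of $\Phi$. There is $\epsilon>0$ with the following property. For every $\chi\in C_c^\infty(-\epsilon,\epsilon)$ with $\chi(0)=1$ and every $x_0\in X'$, there are polynomials $p_{g,l}\in\mathcal P_l$ in $\upsilon=(\upsilon_1,\upsilon_2)$ such that, as $\lambda\to+\infty$,*
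$$\begin{aligned}S^\varpi_\lambda(x_0+h\upsilon_1,x_0+h\upsilon_2)={}&\frac{2\pi\mathcal A}{|G_{x_0}|}\Big(\frac\lambda\pi\Big)^{d-e/2}e^{i\sqrt\lambda(\theta_1-\theta_2)/f_0}\\&\times\sum_{g\in G_{x_0}}e^{E_g}\Big[\overline{\chi_\varpi(g)}+\sum_{l=1}^{N-1}h^lp_{g,l}(\upsilon)+O\big(h^N\langle\upsilon\rangle^{3N}\big)\Big]+O(\lambda^{-K}).\end{aligned}$$
*This holds for all $N,K\ge1$, $C>0$ and $0<\delta<1/6$, uniformly for $|\upsilon_j|\le C\lambda^\delta$.*

*If the chart $x_0+(\theta,w)$ is replaced by $\gamma_{\theta/f_0}(x_0+(0,w))$, the same statement holds with $\mathcal Q_g(w_1,w_2)$ in place of $E_g$.*

**Theorem 2 (decay).** *Let $\chi\in\mathcal S(\mathbb R)$ and $C,\delta>0$.*

*(a) As $\lambda\to-\infty$, $S^\varpi_\lambda(x,y)=O(|\lambda|^{-\infty})$ uniformly on $X\times X$.*

*(b) As $\lambda\to+\infty$, $S^\varpi_\lambda(x,y)=O(\lambda^{-\infty})$ uniformly for $\max\{\operatorname{dist}(x,X'),\operatorname{dist}(y,X')\}\ge C\lambda^{\delta-1/2}$.*

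## 2. Earlier work and what is new

**Known proofs.** Theorems 1 and 2 correspond to Theorems 1.2 and 1.1 of Paoletti [P1], which extend the diagonal result of [P2]. There $\delta=1/24$, the degree bound is $11l$, both $\chi$ and $\hat\chi$ are nonnegative, and Theorem 2(b) has a minimum in place of the maximum.

The proof in [P1] composes Hörmander's wave parametrix with the Szegő kernel. This gives an oscillatory integral in $4d+e+4$ variables. After a series of cut-off lemmas, it is evaluated by stationary phase, using the explicit inverse of a Hessian of size $4d+4$.

A second route uses Zelditch's representation of the wave group by dynamical Toeplitz operators [Z], again followed by stationary phase. It was developed on Grauert tube boundaries, where $f$ is constant, by Chang–Rabinowitz [CR], Paoletti [P3] and Gallivanone–Paoletti [GP]. The range $\delta<1/6$ and the degree bound $3l$ appear in that setting in [GP]. Related results treat semiclassical Berezin–Toeplitz operators [CL] and spectral windows of width comparable to $\lambda$ [HHMS].

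**The present proof.** We use two foundational facts, stated in §3, which [P1] also uses. Neither concerns the wave group or the smoothed projector. The argument then has three parts.

1. The decay theorem follows from one $L^2$ estimate for a wave packet, without any propagation (§§4–5).
2. The kernel $S_\lambda(\cdot,y)$ is a Gaussian beam along the Reeb orbit of $y$. This takes a Riccati equation, linear ODEs and Fourier inversion in one variable (§6).
3. The average (1) is a Gaussian integral (§7).

Wave-packet propagation is classical [H, Ra, CoR]. Coherent states were applied to smoothed spectral sums in [PU], and used in place of Fourier integral operators in [CRR]. The final Gaussian integral is the one in [P1, P4]. What is new is the resulting proof of Theorems 1 and 2, together with the following correction.

**A correction.** The statement in [P1] has $\mathcal Q_g(w_1,w_2)$ in place of $E_g$, in Heisenberg coordinates. The two exponents agree if $df(x_0)=0$.

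They also agree if $\theta_1=\theta_2$, which covers the use made of the theorem in [P1]. Indeed, invariance of $f$ gives $A_gZ=Z$ and $Z_{\rm t}=0$. Hence
$$\mathcal Q_g(w_1-cZ,w_2-cZ)=\mathcal Q_g(w_1,w_2)+icf_0^{-1}\omega(w_1-w_2,Z),$$
and for $c=\theta_1/f_0$ the last term equals $i\Theta$ by (2).

In general the printed exponent is incorrect. Appendix A gives an explicit counterexample, independent of our proof. In [P1, §4] the critical point of the phase $K^{(\ell)}_\nu$ is given with $\tau=0$, whereas it has $\tau=-\theta_1/f_0$. By the last sentence of Theorem 1, the printed exponent is right for all $\theta_j$ if $\theta$ is measured along the Reeb flow.

Finally, [P1] factors $\overline{\chi_\varpi(g)}$ out of the whole bracket. This is equivalent to our form when $\chi_\varpi(g)\neq0$. We keep it inside because derivatives of the character enter the lower-order terms.

## 3. Two standard facts, and coordinates

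**(F1)** (Boutet de Monvel–Guillemin [BG], in particular Lemma 12.1.) If $B$ is a classical pseudodifferential operator and $\Pi B\Pi=0$, its principal symbol vanishes on $\Sigma$. There is a classical self-adjoint first-order pseudodifferential operator $Q$, with principal symbol $q>0$, such that $[Q,\Pi]=0$ and $T=Q\Pi$.

By averaging, we take $Q$ to be $G$-invariant. Ellipticity and Sobolev embedding give
$$\|u\|_\infty\le C\|u\|_{H^{d+1}}\asymp\|\langle Q\rangle^{d+1}u\|_{L^2}. \tag{4}$$
In particular, $e^{itQ}$ is uniformly bounded on $H^{d+1}$.

**(F2)** (Boutet de Monvel–Sjöstrand [BS]; see [SZ] for this normalization.) Modulo a smooth kernel,
$$\Pi(x,y)=\int_0^\infty e^{ir\psi(x,y)}a(x,y,r)\,dr,\qquad a\sim\sum_{j\ge0}r^{d-j}a_j,\qquad a_0(y,y)=\pi^{-d}.$$
The symbol $a$ may be supported in any neighbourhood of the diagonal. Near the diagonal, $\operatorname{Im}\psi\ge c\operatorname{dist}^2$, and in Heisenberg coordinates
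$$\psi(y+(\theta,w),y)=\theta+\tfrac i2(\theta^2+|w|^2)+O_3.$$
Here and below, $O_k$ denotes a smooth function vanishing to order $k$ at the origin.

**Lemma 3.** *The function $q(x,\eta)-\eta(R_x)$ vanishes to second order on $\Sigma$.*

*Proof.* It vanishes on $\Sigma$ because $q(x,\beta_x)=1=\beta(R)$.

If $\bar L$ is a $(0,1)$ vector field on $X$, then $\bar L\Pi=0$, so $[\bar L,Q]\Pi=0$. By (F1), $\{\sigma(\bar L),q\}=0$ on $\Sigma$. The real and imaginary parts of the symbols $\sigma(\bar L)$ give local defining equations for $\Sigma$. As $q$ is real, its Hamilton field is therefore tangent to $\Sigma$. So is that of $\eta(R)$, because $\gamma_t$ preserves $\beta$.

The Hamilton field of the difference is thus both tangent and symplectically orthogonal to $\Sigma$. Since $\Sigma$ is symplectic, it vanishes there. ∎

Cover $X$ by finitely many open sets $Y$, each relatively compact in a flow box $\Omega$, that is, a product chart in which $R$ is the first coordinate field. Choose $\kappa\in C_c^\infty(\Omega)$ and $\epsilon>0$ such that $\kappa=1$ near $\gamma_{[-\epsilon,\epsilon]}(\overline Y)$. For $y\in\overline Y$, use the affine coordinates
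$$z=(z_1,z')=\big(\beta_y(x-y),\;x'-y'\big),$$
where a prime denotes the last $2d$ components.

Then $R=\partial_{z_1}$. Since $\beta$ is invariant under $R$, we have $\beta=dz_1$ along the axis $z'=0$. Let $\mathbf e_1=(1,0)$, and let $\rho_t=(-t\mathbf e_1,\mathbf e_1)$ be the covector $\beta$ at $\gamma_{-t}(y)$. Lemma 3 gives
$$q(\rho_t)=1,\qquad dq(\rho_t)=d\eta_1. \tag{5}$$
In §§4–6, all estimates are uniform, and all coefficients smooth, in $y\in\overline Y$ and $|t|\le\epsilon$.

## 4. Wave packets

For $F\in\mathcal S=\mathcal S(\mathbb R^{2d+1}_\zeta)$ and $r\ge1$, define the packet at $\rho_t$ with profile $F$ by
$$[F]_t=\kappa\,e^{ir(z_1+t)}F\big(\sqrt r\,(z+t\mathbf e_1)\big).$$
For $F$ in a bounded subset of $\mathcal S$, we have $\|[F]_t\|_{H^k}=O(r^k)$ for $k\ge0$.

We shall twice use the following instance of Taylor's formula.

**(T)** *Let $b$ be smooth and $\varrho=O_3$. Then $b(\tau\zeta)\exp(i\tau^{-2}\varrho(\tau\zeta))$ has an expansion $\sum\tau^kp_k(\zeta)$ with $p_k\in\mathcal P_k$ and $p_0=b(0)$. Where $\tau\langle\zeta\rangle^3$ is small, the remainder after $N$ terms and its $\zeta$-derivatives are $O(\tau^N\langle\zeta\rangle^{3N})$.*

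Indeed, the expression is a smooth function of the quantities $\tau\zeta_j$ and $\tau\zeta^\nu$ with $|\nu|=3$.

**Lemma 4.** *Let $z_1+\Gamma_0(z)$ be the second-order Taylor polynomial of $\psi(\cdot,y)/f(y)$ at $y$. The quadratic form $\Gamma_0$ has positive definite imaginary part. Modulo a smooth kernel,*
$$\Pi(\cdot,y)=\int_1^\infty u_r\,dr,\qquad u_r=r^d[F^r]_0,\qquad F^r\sim e^{i\Gamma_0}\sum_{k\ge0}r^{-k/2}p_k\ \text{ in }\mathcal S,$$
*where $p_k\in\mathcal P_k$ and $p_0=\pi^{-d}f(y)^{-d-1}$.*

*Proof.* In (F2), take $a(\cdot,y,r)$ supported where $\kappa=1$. Replace $r$ by $r/f(y)$, and put $z=\tau\zeta$ with $\tau=r^{-1/2}$. For $|\zeta|\le\tau^{-1/4}$, apply (T) to each term of $a$. For $|\zeta|\ge\tau^{-1/4}$, the bound $\operatorname{Im}\psi\ge c|z|^2$ makes $F^r$ and each term of its expansion $O(r^{-\infty})$ in every Schwartz seminorm. ∎

**Lemma 5.** *Let $B$ be a classical first-order pseudodifferential operator with principal symbol $b$. There are operators $B^r$ on $\mathcal S$ such that, uniformly for $F$ in bounded subsets of $\mathcal S$,*
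$$B[F]_t=[B^rF]_t+O(r^{-\infty})\ \text{ in }C^\infty(X),\qquad B^rF\sim\sum_{j\ge0}r^{1-j/2}B_j(t;\zeta,D_\zeta)F\ \text{ in }\mathcal S.$$
*Here $B_j(t;\cdot,\cdot)$ is a polynomial of degree at most $j$ and parity $(-1)^j$. Moreover $B_0=b(\rho_t)$, and $B_1$ is the linear form $db(\rho_t)$.*

*Proof.* A packet is $O(r^{-\infty})$ in $C^\infty$ away from its centre. A smoothing operator maps it to $O(r^{-\infty})$, by integration by parts in $z_1$. By pseudolocality we may therefore ignore $\kappa$ and take $B=\tilde b(z,D_z)$ on $\mathbb R^{2d+1}$, with $\tilde b\sim\sum_l b_{1-l}$.

With $\tau=r^{-1/2}$, the first formula is then exact if $B^r$ has the symbol
$$\tilde b\big(-t\mathbf e_1+\tau\zeta,\ r(\mathbf e_1+\tau\eta)\big).$$
The $l$-th homogeneous term of this symbol is $\tau^{2l-2}b_{1-l}(\rho_t+\tau(\zeta,\eta))$. Its Taylor expansion in $\tau$ gives polynomials $B_j$ as stated.

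Subtract the terms with $j<N$. Each derivative of the remaining symbol is $O(\tau^{N-2}\langle\zeta\rangle^N\langle\eta\rangle^{L})$, where $L$ depends on $N$ and on the derivative. For $\tau|\eta|\le1/2$ this is Taylor's formula, and otherwise it follows from $\tau^{-1}\le2|\eta|$. Such a symbol maps bounded subsets of $\mathcal S$ to $O(\tau^{N-2})$ in $\mathcal S$, by integration by parts in $\eta$. ∎

The leading term of $B^r-rb(\rho_0)$ at $t=0$ is $\sqrt r\,B_1$. Applying Lemma 5 repeatedly therefore gives
$$\big\|(B-rb(\rho_0))^Nu_r\big\|_{L^2}\le C_N\,r^d\big(1+\sqrt r\,|db(\rho_0)|\big)^N. \tag{6}$$

## 5. Localization, and proof of Theorem 2

**Frequency.** Take $B=Q$ in (6). This gives $\|\langle(Q-r)/\sqrt r\rangle^Nu_r\|_{L^2}\le C_Nr^d$. For real $\mu$ and $r\ge1$, Peetre's inequality gives
$$\langle\mu\rangle^{d+1}|\hat\chi(\lambda-\mu)|\le C_N\langle\lambda\rangle^{d+1}\Big\langle\frac{\lambda-r}{\sqrt r}\Big\rangle^{-N}\Big\langle\frac{\mu-r}{\sqrt r}\Big\rangle^{N}.$$
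By (4) and the spectral theorem,
$$\|\hat\chi(\lambda-Q)u_r\|_\infty\le C_N\langle\lambda\rangle^{d+1}r^d\big\langle(\lambda-r)/\sqrt r\big\rangle^{-N}.$$
This is $O((r+|\lambda|)^{-\infty})$ when $|r-\lambda|\ge|\lambda|/4$. In the same way, $\hat\chi(\lambda-Q)$ maps the smooth remainder in Lemma 4 to $O(|\lambda|^{-\infty})$.

Now $S_\lambda(\cdot,y)=\hat\chi(\lambda-Q)\Pi(\cdot,y)$, and $P_\varpi$ is bounded in the supremum norm. This proves Theorem 2(a). For $\lambda\to+\infty$ it gives
$$S_\lambda(\cdot,y)=\int\vartheta(r/\lambda)\,\hat\chi(\lambda-Q)u_r\,dr+O(\lambda^{-\infty}), \tag{7}$$
where $\vartheta\in C_c^\infty(\frac12,\frac32)$ equals $1$ on $[\frac34,\frac54]$.

**Moment map.** Take $B=-i\xi_X$ with $|\xi|=1$, so that $|b(\rho_0)|=|\Phi_\xi(y)|/f(y)$. This operator commutes with $P_\varpi$. On the range of $P_\varpi$, which is a sum of copies of one finite-dimensional representation, it is bounded by a constant $C_\varpi$. Hence, if $r|b(\rho_0)|\ge2C_\varpi$, the operator $B-rb(\rho_0)$ is bounded below there by $r|b(\rho_0)|/2$. Then (6) gives
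$$\|P_\varpi u_r\|_{L^2}\le C_N\,r^d\left(\frac{1+\sqrt r\,|db(\rho_0)|}{r\,|\Phi_\xi(y)|}\right)^N. \tag{8}$$

Suppose that $0$ is a regular value and $\operatorname{dist}(y,X')\ge C\lambda^{\delta-1/2}$. We may assume $\delta<1/2$. Then some unit $\xi$ has $|\Phi_\xi(y)|\ge c\lambda^{\delta-1/2}$, so the fraction in (8) is $O(\lambda^{-\delta})$ for $r\asymp\lambda$.

Apply $P_\varpi$ to (7). By (4), $\|\hat\chi(\lambda-Q)\|_{L^2\to L^\infty}=O(\lambda^{d+1})$, and so $S^\varpi_\lambda(\cdot,y)=O(\lambda^{-\infty})$. Taking adjoints exchanges $x$ and $y$ and conjugates $\hat\chi$. This proves Theorem 2(b) when $0$ is a regular value. ∎

The proof in [P1] also uses regularity, although its statement omits it. Appendix B removes the assumption; Theorem 1 does not need this.

## 6. The kernel is a Gaussian beam

**Proposition 6.** *Let $\epsilon$ be small and $\chi\in C_c^\infty(-\epsilon,\epsilon)$. For every $N$, uniformly in $x\in X$ and $y\in Y$,*
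$$S_\lambda(x,y)=\lambda^d\kappa(x)\,e^{i\lambda\varphi(x,y)}\sum_{k<N}h^kc_k(y,z_1;z'/h)+O(\lambda^dh^N),\qquad \varphi=z_1+\Gamma_{-z_1}(0,z').$$
*Here $\Gamma_t$ is a smooth family of quadratic forms extending $\Gamma_0$, with positive definite imaginary part. The polynomials $c_k(y,z_1;\cdot)\in\mathcal P_k$ are smooth in $(y,z_1)$ and vanish unless $-z_1\in\operatorname{supp}\chi$. Also*
$$c_0(y,0)=2\pi\,\chi(0)\,\pi^{-d}f(y)^{-d-1}.$$

*Proof.* **Step 1: propagate one packet.** For a time-dependent profile,
$$D_t[F]_t=\big[(r+\sqrt r\,D_{\zeta_1}+D_t)F\big]_t.$$
By (5), the first two terms of $Q^r$ in Lemma 5 are $r+\sqrt r\,D_{\zeta_1}$. They cancel in $D_t-Q$, which therefore acts on profiles by the series
$$D_t-Q_2-\sum_{j\ge1}r^{-j/2}Q_{j+2}. \tag{9}$$
We seek a formal solution $\sum r^{-k/2}F_k$ with $F_k(t;\zeta)=e^{i\Gamma_t(\zeta)}p_k(t;\zeta)$, taking the initial data of Lemma 4.

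Conjugation by $e^{i\Gamma_t}$ replaces $D_\zeta$ by $D_\zeta+\nabla\Gamma_t$. Each component of this operator raises the degree of a polynomial by at most one and reverses its parity. Let $q_2$ be the quadratic part of $Q_2$. Then
$$Q_2(t;\zeta,D_\zeta+\nabla\Gamma_t)=q_2(t;\zeta,\nabla\Gamma_t)+L_t,$$
where $L_t$ preserves parity and does not raise degrees.

Define $\Gamma_t$ by the Riccati equation
$$\dot\Gamma_t(\zeta)=q_2(t;\zeta,\nabla\Gamma_t(\zeta)).$$
This is an ODE on the space of quadratic forms. For small $\epsilon$, its solution exists on $[-\epsilon,\epsilon]$ and keeps a positive definite imaginary part.

The remaining equations are
$$(D_t-L_t)p_k=\sum_{j=1}^kQ_{j+2}(t;\zeta,D_\zeta+\nabla\Gamma_t)\,p_{k-j}.$$
Inductively the right side lies in $\mathcal P_k$, because $j+2+3(k-j)\le3k$ for $j\ge1$. So each equation is a linear ODE in the finite-dimensional space $\mathcal P_k$, solvable on $[-\epsilon,\epsilon]$.

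Put $v_r(t)=r^d\big[\sum_{k<N'}r^{-k/2}F_k(t)\big]_t$. By (9) and Lemma 4, both $(D_t-Q)v_r$ and $v_r(0)-u_r$ are $O(r^{2d+1-N'/2})$ in $H^{d+1}$. Duhamel's formula and (4) give
$$\|e^{itQ}u_r-v_r(t)\|_\infty=O(r^{2d+1-N'/2}).$$
Hence (7) becomes
$$S_\lambda(\cdot,y)=\iint\chi(t)\,\vartheta(r/\lambda)\,e^{-i\lambda t}\,v_r(t)\,dt\,dr+O(\lambda^{2d+2-N'/2}). \tag{10}$$

**Step 2: sum the packets.** Substitute $t=h\sigma-z_1$ and $r=\lambda(1+h\eta)$, so that $dt\,dr=d\sigma\,d\eta$. With $\zeta'=z'/h$, the $k$-th term of (10) is
$$\lambda^dh^k\kappa\,e^{i\lambda z_1}\iint e^{i\sigma\eta}\,W_k(h\sigma,1+h\eta,\sigma)\,d\sigma\,d\eta,$$
where
$$W_k(a,\mu,\sigma)=\chi(a-z_1)\,\vartheta(\mu)\,\mu^{d-k/2}F_k\big(a-z_1;\sqrt\mu\,(\sigma,\zeta')\big).$$
All derivatives of $W_k$ are Schwartz in $\sigma$, uniformly in $a,\mu,z_1,\zeta'$.

Expand $W_k$ in $(a,\mu)$ about $(0,1)$. The remainder of order $N$ is $h^N$ times a sum of terms $\sigma^j\eta^{N-j}W$, with $W$ Schwartz in $\sigma$ uniformly in all other variables. Integration by parts in $\sigma$ makes the inner integral $O(h^N\langle\eta\rangle^{-2})$. So the remainder contributes $O(h^N)$.

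By Fourier inversion, the Taylor terms contribute
$$\sum_{j+l<N}h^{j+l}\,\frac{2\pi}{j!\,l!}\,(i\partial_\sigma)^l\Big[(\sigma\partial_a)^j\partial_\mu^lW_k\Big]_{a=0,\ \mu=1,\ \sigma=0}.$$
The function $W_k$ is a Gaussian in $(\sigma,\zeta')$ times a polynomial in $\mathcal P_k$. Each factor $\sigma\partial_a$, and each pair $\partial_\sigma,\partial_\mu$, raises the degree of the polynomial by at most three and reverses its parity. So the $(j,l)$ term is $h^{j+l}e^{i\Gamma_{-z_1}(0,\zeta')}$ times an element of $\mathcal P_{k+j+l}$.

Such a polynomial times the Gaussian is bounded. Taking $N'$ large and collecting powers of $h$ proves the expansion. The term $k=j=l=0$ gives $c_0$. ∎

## 7. Averaging over the group: proof of Theorem 1

Put $x_j=x_0+h\upsilon_j$. We insert Proposition 6 in (1).

### Step 1. Only a neighbourhood of the stabilizer contributes

For small $\epsilon$ we claim that
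$$x\in X',\quad |s|\le\epsilon,\quad \gamma_s(x)=gx\quad\Longrightarrow\quad s=0. \tag{11}$$
The action of $\mathbb R\times G$ on the compact set $X'$ is locally free, since $G$ acts locally freely there, $\beta(\xi_X)=0$ and $\beta(R)=1$. So (11) holds for $|s|\le\epsilon_1$ and $g$ in some fixed neighbourhood $U$ of the identity.

By compactness and the pigeonhole principle, there is $n_0$ such that every $g\in G$ has a power $g^n\in U$ with $1\le n\le n_0$. Since $\gamma_s(x)=gx$ implies $\gamma_{ns}(x)=g^nx$, any $\epsilon\le\epsilon_1/n_0$ works.

By (11), if $g$ stays outside a given neighbourhood of $G_{x_0}$, then for large $\lambda$ the point $x_1$ stays a fixed distance from the arc $\gamma_{[-\epsilon,\epsilon]}(gx_2)$. Proposition 6 then gives $S_\lambda(x_1,gx_2)=O(\lambda^{-\infty})$.

It remains to integrate over elements $\exp(\xi)g$ with $g\in G_{x_0}$ and $\xi$ small. Use $v=\xi_M(m)\in V$ as the coordinate. The map $G\to Gx_0$ is a covering of degree $|G_{x_0}|$, and $G$ acts by isometries. So Haar measure is
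$$\frac{(1+O_1)\,dv}{|G_{x_0}|\operatorname{vol}(Gx_0)}. \tag{12}$$

### Step 2. The phase to second order

Use the coordinates $(s\,|\,w)=\gamma_s(x_0+(0,w))$. Then $R=\partial_s$. Since $\beta(R)=1$ and $R$ preserves $\beta$, (3) gives
$$\beta=ds+f_0^{-1}\omega(w,dw)+O(|w|^2). \tag{13}$$
We need three Taylor expansions:
$$\varphi\big((s_1|w_1),(s_2|w_2)\big)=s_1-s_2-if_0^{-1}\psi_2(w_1,w_2)+O_3, \tag{14}$$
$$\exp(\xi)g\cdot(s\,|\,w)=\big(s-f_0^{-1}\omega(v,A_gw)+O_3\ \big|\ A_gw+v+O_2\big), \tag{15}$$
$$x_0+(\theta,w)=\Big(\frac\theta{f_0}-\frac{\theta\,df(\theta,w)}{2f_0^2}+O_3\ \Big|\ w-\frac\theta{f_0}Z+O_2\Big). \tag{16}$$

*Proof of (14).* First take $y=x_0$. On $\{s=0\}$ we have $z_1=O_2$, so $\varphi=\psi/f_0+O_3$ there. Also $\partial_s\varphi=\partial_{z_1}\varphi=1+O_2$. By (F2),
$$\varphi((s\,|\,w),x_0)=s+i|w|^2/(2f_0)+O_3.$$
For every $y$, we have $\varphi(y,y)=0$ and $d_x\varphi(y,y)=\beta_y$. Expand in $x$ about $y$, and replace the Hessian by its value at $x_0$, at the cost of $O_3$. By (13), the result is
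$$s_1-s_2+f_0^{-1}\omega(w_2,w_1-w_2)+i|w_1-w_2|^2/(2f_0)+O_3,$$
which is (14).

*Proof of (15).* The group preserves $\beta$ and commutes with translation in $s$. Thus $g(s\,|\,w)=(s+k(w)\,|\,A_gw+O_2)$ with $k(0)=0$. As $A_g$ is symplectic, (13) and $g^*\beta=\beta$ force $dk=O_2$. Hence $k=O_3$.

Likewise $\xi_X=\ell(w)\partial_s+(v+O(|\xi||w|))\cdot\partial_w$, where $\ell$ is linear in $\xi$ and $\ell(0)=0$. The equation $\mathcal L_{\xi_X}\beta=0$ at $x_0$ gives $d\ell(0)=-f_0^{-1}\omega(v,\cdot)$. Integrating this field for unit time, and using $\omega(v,v)=0$, gives (15).

*Proof of (16).* In Heisenberg coordinates, let $(\theta,w)$ be the point at time $s$ on the Reeb orbit from $(0,w^0)$. Then $(\theta,w)=(0,w^0)+sR+O_2$, and in particular $w=w^0+sZ+O_2$. From $\alpha(R)=f$, (3) and (2),
$$\dot\theta=f-\omega(w,Z)+O_2=f_0+\tfrac12df(0,w^0)+s\,df(R)+O_2.$$
Hence $\theta=s\big(f_0+\tfrac12df(\theta,w)\big)+O_3$. Solving for $s$ and $w^0$ gives (16).

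### Step 3. The Gaussian integral

Replace $v$ by $hv$ and $\xi$ by $h\xi$. Put $a=\tilde w_1$ and $b=A_g\tilde w_2$. By (14)–(16),
$$i\lambda\varphi(x_1,\exp(h\xi)gx_2)=\frac{i\sqrt\lambda(\theta_1-\theta_2)}{f_0}+\mathcal E_g(\upsilon,v)+ih^{-2}\varrho(h\upsilon,hv),$$
where $\varrho=O_3$ and
$$\mathcal E_g=f_0^{-1}\big[i\omega(v,b)+\psi_2(a,b+v)\big]-i\Theta.$$
We have $\operatorname{Re}\mathcal E_g=-|a-b-v|^2/(2f_0)\le0$. If $C'$ is large, $|v|\ge C'\lambda^\delta$ and $h|v|$ is small, then the real part of the whole exponent is at most $-c|v|^2$. That region contributes $O(\lambda^{-\infty})$.

On $|v|\le C'\lambda^\delta$, apply (T) with $\tau=h$ and $\zeta=(\upsilon,v)$. This is allowed because $h\langle\zeta\rangle^3=O(\lambda^{3\delta-1/2})\to0$. The character and the density (12) are smooth functions of $h\zeta$. The coordinate $z'$ is a smooth function of $h\zeta$ vanishing at $0$. Therefore $c_k(y,z_1;z'/h)$ is a sum of monomials from $\mathcal P_k$ times smooth functions of $h\zeta$.

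Consequently, for any $N'$, the contribution of $g$ to (1) is
$$\frac{d_\varpi\,c_0(x_0,0)\,\lambda^{d-e/2}}{|G_{x_0}|\operatorname{vol}(Gx_0)}\,e^{i\sqrt\lambda(\theta_1-\theta_2)/f_0}\sum_{l<N'}h^l\int_Ve^{\mathcal E_g}\,\tilde p_{g,l}(\upsilon,v)\,dv+O\big(\lambda^{d-(1/2-3\delta)N'}\big), \tag{17}$$
with $\tilde p_{g,l}\in\mathcal P_l$ and $\tilde p_{g,0}=\overline{\chi_\varpi(g)}$. We have extended the integrals to all of $V$, which costs $O(\lambda^{-\infty})$.

Substitute $v=a_{\rm v}-b_{\rm v}+u$. The spaces $V$ and $JV$ are isotropic and symplectically orthogonal to $H$, so
$$\begin{aligned}i\omega(v,b)+\psi_2(a,b+v)={}&\psi_2(a_{\rm h},b_{\rm h})+i\omega(a_{\rm v},a_{\rm t})-i\omega(b_{\rm v},b_{\rm t})-\tfrac12|a_{\rm t}-b_{\rm t}|^2\\&+i\omega(u,a_{\rm t}+b_{\rm t})-\tfrac12|u|^2.\end{aligned}$$
The integral in $u$ is $(2\pi f_0)^{e/2}\exp\big(-|a_{\rm t}+b_{\rm t}|^2/(2f_0)\big)$. By the parallelogram law and the unitarity of $A_g$,
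$$\int_Ve^{\mathcal E_g}\,dv=(2\pi f_0)^{e/2}e^{E_g}.$$

The Fourier transform of a polynomial times a centred Gaussian is a polynomial of the same degree and parity times the transformed Gaussian. So the $l$-th integral in (17) equals $(2\pi f_0)^{e/2}e^{E_g}p_{g,l}(\upsilon)$ with $p_{g,l}\in\mathcal P_l$. The constant in front is
$$\frac{d_\varpi\cdot2\pi\,\pi^{-d}f_0^{-d-1}\,(2\pi f_0)^{e/2}\,\lambda^{d-e/2}}{|G_{x_0}|\operatorname{vol}(Gx_0)}=\frac{2\pi\mathcal A}{|G_{x_0}|}\Big(\frac\lambda\pi\Big)^{d-e/2}.$$

Choose $N'\ge N$ so large that the error in (17) is $O(\lambda^{-K})$. The terms $h^lp_{g,l}$ with $N\le l<N'$ are $O(h^N\langle\upsilon\rangle^{3N})$. Summing over $g\in G_{x_0}$ proves the expansion.

The second chart in Theorem 1 is exactly $(\theta/f_0\,|\,w)$. For it we omit (16), so the same computation applies with $\tilde w_j=w_j$ and $\Theta=0$. ∎

## Appendix A. The correction is necessary

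Let $X=S^3\subset\mathbb C^2$, let $G$ be trivial, and let $T=z_0\partial_{z_0}+2z_1\partial_{z_1}$. Then $\Pi(x,y)=\pi^{-1}(1-x\cdot\bar y)^{-2}$, and $e^{itT}$ is composition with $(z_0,z_1)\mapsto(e^{it}z_0,e^{2it}z_1)$.

At $x_0=(1,1)/\sqrt2$ we have $f_0=3/2$ and $|Z|^2=1/4$. For fixed $\theta$,
$$(e^{itT}\Pi)(e^{ih\theta}x_0,x_0)=\pi^{-1}\big(1-e^{ih\theta+3it/2}\cos(t/2)\big)^{-2},$$
as a boundary value from $\operatorname{Im}t>0$. Its only singularity near $t=0$ is a double pole at
$$t_*=-\tfrac23h\theta-\tfrac i{27}h^2\theta^2+O(h^3).$$
The principal part there is $\int_0^\infty e^{ir(t-t_*)}(c\,r+c')\,dr$, with $c=\frac4{9\pi}+O(h)$ and $c'=O(1)$. Multiplying by $\chi(t)e^{-i\lambda t}$ and integrating gives
$$|S_\lambda(e^{ih\theta}x_0,x_0)|=\tfrac89\,\lambda\,e^{-\theta^2/27}(1+o(1)).$$
This agrees with Theorem 1, since $\operatorname{Re}E_1=-\theta^2|Z|^2/(2f_0^3)=-\theta^2/27$. The exponent printed in [P1] would give $\frac89\lambda(1+o(1))$ for every $\theta$.

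## Appendix B. Theorem 2(b) when 0 is a singular value

Let $\Delta$ be the distance to $\Phi^{-1}(0)$. We first show that
$$\Delta^2\le C|\Phi|. \tag{18}$$
We prove this near each zero of the moment map, for every Hamiltonian action of a compact group $G$, possibly disconnected. We argue by induction on the stabilizer $K$ of that zero, ordered by dimension and then by number of components.

By the Marle–Guillemin–Sternberg normal form [GS], a neighbourhood of the orbit is modelled on $G\times_K((\mathfrak g/\mathfrak k)^*\times W)$, with
$$|\Phi[g,\nu,w]|^2=|\nu|^2+|\Phi_W(w)|^2.$$
Here $\Phi_W$ is the quadratic moment map of a unitary $K$-module $W$. So it suffices to prove (18) for $\Phi_W$. After splitting off the fixed vectors, we may assume $W^K=0$. Every unit vector then has a smaller stabilizer, so (18) holds on the unit sphere by induction and compactness. Both sides are homogeneous of degree two, so it holds on $W$. Compactness of $M$ now gives (18) globally.

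Let $y$ lie over $m$, and put $\Delta=\Delta(m)>0$. By (18), $|\Phi|\ge c\Delta^2$ on the ball of radius $\Delta/2$ about $m$. By Taylor's formula, for a small fixed $c_1>0$ the convex set
$$\{\Phi(m)+d_m\Phi(v):|v|\le c_1\Delta\}$$
has distance at least $c\Delta^2/2$ from the origin. Separating it from the origin gives a unit $\xi$ with
$$\Phi_\xi(m)\ge c_1\Delta\,|d_m\Phi_\xi|+c\Delta^2/2.$$

Since $\xi_X$ preserves $\beta$, the Hamilton field of $b=\eta(\xi_X)$ is tangent to the graph of $\beta$. It projects to $\xi_X$, so
$$|db(\rho_0)|\le C|\xi_X(y)|\le C'\big(|d_m\Phi_\xi|+|\Phi_\xi(m)|\big).$$
The fraction in (8) is therefore $O\big((r\Delta^2)^{-1}+(\sqrt r\,\Delta)^{-1}+r^{-1/2}\big)$. For $r\asymp\lambda$, $\Delta\ge C\lambda^{\delta-1/2}$ and $\delta<1/2$, this is $O(\lambda^{-\delta})$. The proof ends as in §5. ∎
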